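# A short proof that cubic distance-regular graphs on at least ten vertices have no quantum symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt proved that a cubic distance-transitive graph on at least ten vertices has no quantum symmetry, by treating the graphs in the Biggs–Smith classification one at a time. We give a short uniform proof, based on a one-line commutation identity and the choice of two vertices on a shortest cycle. It uses neither the classification nor any automorphism, and it applies to all cubic distance-regular graphs on at least ten vertices. In particular the Tutte 12-cage has no quantum symmetry, which answers a question of Schmidt.

## 1. Introduction

Let $\Gamma$ be a finite connected simple graph with vertex set $V$, adjacency matrix $A$ and distance $d$. Banica's quantum automorphism group of $\Gamma$ [1] is given by the universal unital $C^*$-algebra generated by projections $u_{xa}$ ($x,a\in V$) such that every row and column of $u=(u_{xa})$ sums to $1$ and $Au=uA$. The graph has *no quantum symmetry* if the $u_{xa}$ all commute.

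The graph is *distance-regular* if, whenever $d(v,w)=i$, the number of neighbours of $w$ at distance $j$ from $v$ depends only on $i$ and $j$. Every distance-transitive graph is distance-regular.

**Theorem 1.** *A cubic distance-regular graph on at least ten vertices has no quantum symmetry.*

The smaller cubic distance-regular graphs are $K_4$, $K_{3,3}$ and the cube, and they do have quantum symmetry [2].

### Previous results

Schmidt proved Theorem 1 for the Petersen graph [9], and then for distance-transitive graphs [10, Theorem 1.5]. His proof starts from the Biggs–Smith list of the twelve cubic distance-transitive graphs [3] and treats the eight outstanding graphs in turn. Five are handled by combining several commutation lemmas. The Tutte 8-cage, the Foster graph and the Biggs–Smith graph need separate arguments, of four, five and seven steps respectively. He left open the Tutte 12-cage, the only cubic distance-regular graph that is not distance-transitive [10, Remark 5.6].

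Related work concerns other classes of graphs. Schanz [8] applies and extends Schmidt's lemmas for vertex-transitive graphs on twelve vertices. Chassaniol [5] and Marashdeh [7] use intertwiner spaces for circulants of prime order. Ciardo, Hebbeker, Joubert, Kreiß and Mottet [6] use spectral methods to prove commutativity of quantum polymorphisms of Kneser graphs and related families. I know of no other proof of Schmidt's cubic theorem, and of no earlier answer for the 12-cage.

### What is new

The proof below is a single induction on distance. It is self-contained and needs no list of graphs, no tables of intersection numbers and no computer. It gives Schmidt's theorem in full, together with the 12-cage.

The new ingredients are Lemma 2 and its application along a shortest cycle. Determining a vertex by its distances from other vertices is an idea already present in [10, Lemmas 3.6 and 3.8] and, in a related form, in [5]. Here it is used to factor *both* generators whose commutation is wanted. As a result, the auxiliary vertices need only be close to each other, and may be far from the two vertices under study.

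The plan of working distance by distance is Schmidt's. So are the facts proved in Steps 1, 2 and 3(a) below [10, Theorem 3.4, Lemmas 5.2 and 5.4(i)], for which we give short proofs.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 shows that the same lemma also yields the results of [10] on Moore, odd, Hamming and Johnson graphs.

## 2. The commutation lemma

Let $\Gamma$ be distance-regular. Projections that sum to $1$ are mutually orthogonal, so distinct entries in a row or column of $u$ have product $0$. In particular, the span $R_x$ of row $x$ is a commutative algebra.

Let $A_i$ be the $0/1$ matrix of the relation $d(v,w)=i$. By distance-regularity, $AA_i$ is a linear combination of $A_{i-1},A_i,A_{i+1}$, and the last coefficient is positive when $i$ is less than the diameter. Hence each $A_i$ is a polynomial in $A$ and commutes with $u$. The $(w,a)$ entry of $A_iu=uA_i$ is

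$$
E_i(w,a):=\sum_{z:\ d(w,z)=i}u_{za}\;=\sum_{c:\ d(c,a)=i}u_{wc}\ \in R_w. \tag{1}
$$

This gives the familiar relation

$$
u_{xa}u_{yb}=0\qquad\text{if } d(x,y)\ne d(a,b). \tag{2}
$$

Indeed, for $i=d(x,y)$, the first sum in (1) gives $u_{xa}=u_{xa}E_i(y,a)$, and the second gives $E_i(y,a)u_{yb}=0$.

Say that a set $W\subseteq V$ *locates* $x$ if $x$ is the only vertex $z$ with $d(w,z)=d(w,x)$ for all $w\in W$. Any larger set then locates $x$ too. If $W$ locates $x$, multiplying the column sums in (1) gives

$$
u_{xa}=\prod_{w\in W}E_{d(w,x)}(w,a), \tag{3}
$$

where the factors are commuting projections.

**Lemma 2.** *Let $m\ge2$, and assume that $R_v$ and $R_w$ commute whenever $d(v,w)<m$. Let $x=x_0,x_1,\dots,x_m=y$ be a geodesic, and put $s=x_1$ and $t=x_{m-1}$. Suppose there are vertices $p,q$ such that*

$$
d(p,q)<m,\qquad \{s,p,q\}\text{ locates }x,\qquad \{t,p,q\}\text{ locates }y.
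$$

*Then $R_x$ and $R_y$ commute.*

*Proof.* Let $X=u_{xa}$ and $Y=u_{yb}$. By (3) we can write $X=SP$ and $Y=TQ$, where $S\in R_s$, $T\in R_t$, and $P,Q$ lie in the algebra generated by $R_p$ and $R_q$. That algebra is commutative because $d(p,q)<m$. The distances $d(x,t)$, $d(s,t)$, $d(s,y)$ are also less than $m$, so $XT=TX$, $TS=ST$ and $SY=YS$. Therefore

$$
XY=XTQ=TXQ=TSPQ=STQP=SYP=YSP=YX. \qquad\blacksquare
$$

## 3. Proof of Theorem 1

Let $\Gamma$ be cubic and distance-regular with $|V|\ge10$, and let $g$ be its girth.

### Step 0: $g\ge5$

If $g=3$, all edges lie in the same positive number of triangles. The three neighbours of a vertex then induce a regular graph of positive degree, which must be a triangle. So $\Gamma=K_4$, a contradiction.

If $g=4$, any two vertices at distance $2$ have at least two common neighbours. Fix a vertex, and let $n_i$ be the number of vertices at distance $i$ from it. For $i\ge2$, each of these has at least two neighbours at distance $i-1$, hence at most one at distance $i+1$. Counting edges gives $2n_2\le6$, and $2n_{i+1}\le n_i$ for $i\geq 2$. So $|V|\le1+3+3+1=8$, again a contradiction.

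We now prove that $R_x$ and $R_y$ commute, by induction on $m=d(x,y)$. The case $m=0$ is clear. For $m=1,2$ we use that projections with $XY=XYX$ commute, since $XY$ is then self-adjoint.

### Step 1: $m=1$

By (2) we need only consider $u_{xa}$ and $u_{yb}$ with $a,b$ adjacent. For $x'\ne x$,

$$
\sum_{z\in V}u_{xa}u_{zb}u_{x'a}=u_{xa}u_{x'a}=0 .
$$

By (2), a term vanishes unless $z$ is a common neighbour of $x$ and $x'$. There is at most one such $z$, so every term vanishes. Taking $z=y$ and summing over $x'\ne x$ gives $u_{xa}u_{yb}(1-u_{xa})=0$, as required.

### Step 2: $m=2$

This is a local version of the fact that three points have no quantum permutations [11]. Let $s$ be the common neighbour of $x$ and $y$, and let $z$ be its third neighbour. Put $X=u_{xa}$, $Y=u_{yb}$ and $Z=u_{za}$. By (2) we may assume $a\ne b$. By (1), the elements

$$
S=X+u_{ya}+Z,\qquad T=u_{xb}+Y+u_{zb}
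$$

lie in $R_s$, so they commute with $X$ and $Y$ by Step 1. Orthogonality within rows and columns gives

$$
XYZ=XTZ=TXZ=0,\qquad XY=XSY=XYS=XYX+XYZ=XYX .
$$

### Step 3: $m\ge3$

Take a geodesic $x=x_0,\dots,x_m=y$, and put $s=x_1$ and $t=x_{m-1}$. It suffices to find $p,q$ as in Lemma 2.

Two distinct paths with the same ends have total length at least $g$, since their union contains a cycle. So a path of length at most $g/2$ is a geodesic, and a path of length less than $g/2$ is the only geodesic between its ends. Put $h=\lfloor g/2\rfloor$. Then:

> $(*)$ If $d(v,w)=h$, then $w$ has two distinct neighbours whose distances from $v$ are $h-1$ and $g-h-1$.

This holds for two vertices $h$ steps apart on a $g$-cycle, and hence in general by distance-regularity. Note that $g-h-1\le h$.

**(a) Suppose $m>h$.** By $(*)$, two neighbours of $s$ are within distance $h$ of $x_{h+1}$, and therefore within distance $m-1$ of $y$. As $\Gamma$ is cubic, $x$ is the only neighbour of $s$ at distance $m$ from $y$. Thus $\{s,y\}$ locates $x$. Since $\{y\}$ locates $y$, we can take $p=q=y$.

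**(b) Suppose $m\le h$.** Extend the geodesic to a path $x_0,\dots,x_h$, which is again a geodesic. By $(*)$, $x_h$ has a neighbour other than $x_{h-1}$ at distance $g-h-1$ from $x_0$. This gives a second path from $x_h$ to $x_0$, of length $g-h$. The two paths have total length $g$, so they form a $g$-cycle. Continue the labelling $x_i$ around this cycle, with indices modulo $g$, and put

$$
r=\left\lfloor \frac{g-1}{2}\right\rfloor,\qquad p=x_{1-r},\qquad q=x_{m-1+r}.
$$

Thus $p$ is reached by walking $r$ steps along the cycle from $s$ through $x$, and $q$ by walking $r$ steps from $t$ through $y$.

Since $r<g/2$, the first walk is the only geodesic from $s$ to $p$. So $x$ is the only neighbour of $s$ at distance $r-1$ from $p$, which means that $\{s,p\}$ locates $x$. Likewise $\{t,q\}$ locates $y$. The indices of $p$ and $q$ differ by $m-2+2r$, so

$$
d(p,q)\le|m-2+2r-g|=
\begin{cases}|m-3|&\text{if } g\text{ is odd},\\ |m-4|&\text{if } g\text{ is even}.\end{cases} \tag{4}
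$$

Both values are less than $m$ when $m\ge3$. Lemma 2 applies, and Theorem 1 is proved. $\blacksquare$

**Example.** The Tutte 12-cage has girth $12$ and diameter $6$. Step 3(b) takes $p=x_8$ and $q=x_{m+4}$ on a $12$-cycle. For $m=3,4,5,6$ these vertices are at distance $1,0,1,2$.

## 4. The other families in Schmidt's paper

This section is not needed for Theorem 1. The statements are from [10].

**Theorem 3 (Schmidt).** *The following graphs have no quantum symmetry:*

1. *the strongly regular graphs of girth five;*
2. *the odd graphs $O_k$, $k\ge2$;*
3. *the Hamming graphs $H(n,3)$ and $H(1,2)$;*
4. *the Johnson graphs $J(n,2)$ and the Kneser graphs $K(n,2)$, $n\ge5$.*

*All other Hamming graphs $H(n,k)$ with $n\geq 1$ and $k\ge2$ have quantum symmetry.*

*Proof.* These graphs are distance-regular [4]. We again use induction on $m=d(x,y)$, with the notation of Lemma 2.

**(1)** The diameter is $2$. Steps 1 and 3(b) do not use that the valency is three. For odd $g$, the bound (4) is less than $m$ already for $m=2$, so these two steps suffice.

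**(2)** The vertices of $O_k$ are the $(k-1)$-subsets of a $(2k-1)$-set, adjacent when disjoint. Since $O_2=H(1,3)$, assume $k\ge3$. Two distinct vertices have at most one common neighbour, so Step 1 applies. They are at distance $2$ exactly when they share $k-2$ elements.

For $m=2$, let $C$ be the complement of $s=t$, and write $x=C\setminus\{i\}$ and $y=C\setminus\{j\}$. Choose $l\in s$ and put

$$
p=(s\setminus\{l\})\cup\{i\},\qquad q=(C\setminus\{i,j\})\cup\{l\}.
$$

Then $p$ and $q$ are adjacent. Among the neighbours of $s$, only $x$ is adjacent to $p$, and only $x$ and $y$ are at distance $2$ from $q$. So $\{s,p,q\}$ locates both $x$ and $y$.

For $m\ge3$, the vertex $x$ has $\lceil m/2\rceil\ge2$ neighbours at distance $m-1$ from $y$ [4, §9.1]. Let $p\ne s$ be one of them. Then $\{s,p\}$ locates $x$, and we take $q=y$.

**(3)** The vertices of $H(n,k)$ are the words of length $n$ over $k$ letters, adjacent when they differ in exactly one position. The case $H(1,2)=K_2$ is trivial.

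In $H(n,3)$ each edge lies in exactly one triangle. For $m=1$, take triangles $xyz$ and $abc$, and put $X=u_{xa}$, $Y=u_{yb}$, $Z=u_{zc}$. Multiplying the two expressions for $E_1(z,b)$ on the left by $X$ and using (2) gives $XY=XZ$. By symmetry $ZX=ZY$ and $YZ=YX$. Hence

$$
XY=XZ=(ZX)^*=(ZY)^*=YZ=YX.
$$

For $m\ge2$, let $p\ne s$ be another neighbour of $x$ at distance $m-1$ from $y$. The common neighbours of $s$ and $p$ are $x$ and one vertex at distance $m-2$ from $y$. So $\{s,p,y\}$ locates $x$, and we take $q=y$.

**(4)** The vertices of $J(n,2)$ are the pairs $ij$ from $\{1,\dots,n\}$, adjacent when they share one element. Its complement $K(n,2)$ defines the same algebra, because $u$ commutes with the all-ones matrix.

For $m=1$ we condense Schmidt's argument. Fix adjacent $a,b$ and vertices $x\ne x'$, and put $F(z)=u_{xa}u_{zb}u_{x'a}$. As in Step 1, $F$ is supported on the common neighbours of $x$ and $x'$, its values sum to $0$, and it suffices to prove $F=0$. If $w$ is adjacent to $x$ but not to $x'$, then (1) and (2) give

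$$
\sum_{z\sim w}F(z)=\sum_{c\sim b}u_{xa}u_{wc}u_{x'a}=0. \tag{5}
$$

Up to relabelling there are two cases.

- Let $x=12$ and $x'=13$. The common neighbours are $23$ and $1l$ for $l\ge4$. With $w=2l$, (5) gives $F(1l)=-F(23)$. The total sum is therefore $(4-n)F(23)=0$, so $F=0$.
- Let $x=12$ and $x'=34$. Put $X=u_{12,a}$, $Y=u_{13,b}$ and $X'=u_{34,a}$. With $w=15$, (5) gives $XYX'=-Xu_{14,b}X'$. The first case, with $a$ and $b$ exchanged, gives $YXu_{14,b}=0$. Hence $F(13)^*F(13)=X'YXYX'=0$. The other three common neighbours follow by relabelling.

For $m=2$, take $x=12$, $s=t=13$, $p=24$ and $q=y=34$. Then $\{s,p,q\}$ locates both $x$ and $y$.

**The remaining Hamming graphs.** Each is a Cartesian product with a factor $K_k$ ($k\ge4$) or $C_4$. We use the standard construction from [11, 2]. For non-commuting projections $e,f$, put

$$
v=\begin{pmatrix}e&1-e\\1-e&e\end{pmatrix}\oplus\begin{pmatrix}f&1-f\\1-f&f\end{pmatrix}.
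$$

Then $v\oplus I_{k-4}$ satisfies the defining relations for $K_k$. The matrix $v$ satisfies them for $C_4$, with its blocks indexed by the two pairs of opposite vertices. Tensoring with the identity matrix on the other factors gives a non-commutative solution for the product. $\blacksquare$
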